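\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\chif}{\chi_f}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\title{A 2.72-Approximation for Disk Graph Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coloring disks of arbitrary radii greedily, from the largest to the smallest, is a $5$-approximation, and to our knowledge no better ratio has been published since the 1990s.
The recent $2.05$-approximation of da Fonseca and Dutta is for disks of equal radii.
We give a deterministic polynomial-time algorithm that, given the disks, colors any disk graph $G$ with at most $2.72\,\chi(G)$ colors.
When $\chi$ is large, the algorithm needs only the graph, works for all pseudo-disk graphs, and colors from arbitrary lists of size $2.72\,\chif+O(1)$, where $\chif$ is the fractional chromatic number.
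It repeatedly removes a small set of vertices that is incident with few edges, and later puts the set back by rounding a fractional coloring of that set alone.
When $\chi$ is small, we split the disks into two families of treewidth $O(\omega\log n)$, according to the parity of the coarsest line of a ternary grid that meets each disk.
The ratio $2.72$ also holds for homothets of a convex polygon, where $6$ was known, and in particular for axis-parallel squares of arbitrary sizes, where $4$ was known.
\end{abstract}

\section{Introduction}

A \emph{disk graph} is the intersection graph of $n$ closed disks in the plane, with arbitrary positive radii.
More generally, closed Jordan regions form a family of \emph{pseudo-disks} if any two of their boundaries are disjoint or meet in exactly two points, at which they cross.
Their intersection graph is a \emph{pseudo-disk graph}.
Every disk graph is one, because a small generic increase of the radii removes tangencies without changing the graph.

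We write $\omega$, $\chif$, and $\chi$ for the clique number, the fractional chromatic number, and the chromatic number, so $\omega\le\chif\le\chi$.
Given a list $L(v)$ of colors for each vertex $v$, an \emph{$L$-coloring} is a proper coloring in which every vertex takes a color from its list.
A \emph{$\rho$-approximation} finds a proper coloring with at most $\rho\chi$ colors.
Geometric input is given by rational numbers, and running times are measured in its bit size.

Disk graphs are the basic model of frequency assignment for transmitters with different ranges, and they include all planar graphs and all unit disk graphs.
Already for unit disks $3$-colorability is NP-complete~\cite{CCJ}, so no ratio below $4/3$ is possible in polynomial time unless $\mathrm P=\mathrm{NP}$.

\paragraph{The factor 5.}
A disk meets at most five pairwise disjoint disks that are at least as large as itself.
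Its larger neighbors therefore number at most $5(\chi-1)$, and greedy coloring by decreasing radius is a $5$-approximation.
This argument and the related bound $\chi\le6\omega-6$ date from the 1990s; see~\cite{MBHRR,MPW} and the survey~\cite{EF}.
Greedy coloring also gives $6\omega-6$ colors for homothets of a planar convex body~\cite{KKN}, and $4\omega-3$ for axis-parallel squares (see~\cite{CS}).
We know of no smaller published approximation ratio for any of these classes.

For unit disks the greedy ratio is $3$, and da Fonseca and Dutta~\cite{FD} recently lowered it to $2.05$ with a randomized algorithm.
When $\chif$ is large, they sample color classes from a fractional coloring, tile by tile, and use the Lov\'asz Local Lemma to make the uncolored vertices sparse everywhere at once.
When $\chif$ is small, they color slabs of unit width optimally.
Both parts rely on the disks having a common size.
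With arbitrary radii, one disk can meet any number of disjoint smaller ones, so the dependency degree in the Local Lemma is unbounded.
Moreover, a slab of any width can contain an arbitrary planar graph.

\paragraph{Our results.}
We obtain a ratio below $3$ with no assumption on the radii.

\begin{theorem}\label{thm:main}
Given a set of disks with intersection graph $G$, a proper coloring of $G$ with at most $2.72\,\chi(G)$ colors can be computed in deterministic polynomial time.
\end{theorem}

The core of the proof needs neither the disks nor their roundness, and it extends to list coloring.

\begin{theorem}\label{thm:frac}
There is a constant $K$ with the following property.
Given a pseudo-disk graph $G$, without a geometric representation, a proper coloring with at most $2.72\,\chif(G)+K$ colors can be computed in deterministic polynomial time.
So can an $L$-coloring, for any given lists with $|L(v)|\ge2.72\,\chif(G)+K$ for all $v$.
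\end{theorem}

Here is the idea.
Let $F\ge\chif$ be an integer.
Two independent sets of pseudo-disks induce a planar bipartite graph, which implies that $G$ has at most $2Fn$ edges (Lemma~\ref{lem:density}).
This observation alone lets greedy coloring use at most $4\chif+1$ colors.
Greedy coloring loses a factor $2$ here, because the degrees count every edge twice.
We remove instead a set $A$ of $O(F)$ vertices that is incident with only about $2F|A|$ edges, and color the rest first.
An edge leaving $A$ now costs one color at one vertex.
Only the edges inside $A$ are counted twice, and for them we use the fractional coloring LP of $G[A]$.

Suppose, heuristically, that every vertex of $A$ has $\beta F$ neighbors outside $A$, and hence about $dF$ inside, where $d=4-2\beta$.
If we spend $aF$ colors on independent sets drawn from the LP, then a fraction $e^{-a}$ of the vertices is left, and $de^{-a}F$ more colors finish them greedily.
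For $d\ge1$ the best choice is $a=\ln d$, and the total is
\[
  \bigl(\beta+1+\ln(4-2\beta)\bigr)F\;\le\;(2+\ln2)F\;<\;2.7F .
\]
In the actual proof the vertices have different values of $\beta$ and arbitrary lists, and this raises the constant slightly.
Since $A$ has only $O(F)$ vertices, a second-moment bound controls the rounding, and nothing depends on $n$ or on the radii.

The additive constant is removed by a structural result.
Call a compact convex set \emph{fat} if its $L_\infty$-diameter $d$ is positive and it contains an axis-parallel square of side $d/4$.
Disks are fat.

\begin{theorem}\label{thm:split}
Every family of $n\ge2$ fat convex sets in the plane can be partitioned into two subfamilies whose intersection graphs have treewidth $O(\omega\log n)$.
For disks and for polygons, the partition and the two tree decompositions can be computed in polynomial time.
\end{theorem}

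For bounded $\chi$, dynamic programming colors each subfamily optimally in polynomial time, which gives a $2$-approximation.

\paragraph{Other classes.}
A \emph{homothet} of a set $M$ is a set $p+rM$ with $r>0$.

\begin{theorem}\label{thm:homothets}
Given a convex polygon and a family of its homothets with intersection graph $G$, a proper coloring of $G$ with at most $2.72\,\chi(G)$ colors can be computed in deterministic polynomial time.
\end{theorem}

\paragraph{What remains open.}
The optimal ratio for disk graphs now lies between $4/3$ and $2.72$, assuming $\mathrm P\ne\mathrm{NP}$.
For unit disks given by their centers, the ratio of~\cite{FD} is better than ours.
We do not know how to remove $K$ without a representation, and our polynomials have very large degree.

For lists, the constant of Theorem~\ref{thm:frac} cannot be lowered below $2$.
For $k\ge2$, take two disjoint, almost tangent disks, each repeated $k-1$ times, and many disjoint small disks in the gap, each meeting both.
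This graph has $\chi=k$.
Give the $2k-2$ large disks pairwise disjoint lists of size $2k-2$.
For each way of coloring them, give one small disk the list of the $2k-2$ colors used.
Then there is no $L$-coloring.

\paragraph{Technique and related work.}
Sampling from an LP and finishing with a cruder algorithm is the Round-and-Approx method of Bansal, Caprara, and Sviridenko~\cite{BCS}.
Its use for geometric coloring, together with a separate treatment of small chromatic number, is taken from~\cite{FD}.
Assigning a random color class to each color in the lists is a standard device in list coloring~\cite{Alon}.
The sets $A$ are the \emph{enclaves} of Dvo\v{r}\'ak and Norin~\cite{DN}, who obtained them from separators in order to find the islands of Esperet and Ochem~\cite{EO} for clustered coloring.
We follow their existence argument, and add a way to find an enclave whose size grows with $F$.
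The planarity lemma is from Chan and Har-Peled~\cite{CH}, who also bound an edge count by sampling and order vertices by weighted degree.

The main new step is Lemma~\ref{lem:extend}, which holds for arbitrary graphs on $O(F)$ vertices.
It shows that lists need only pay for each edge once, plus $0.719F$ per vertex.
Kelly and Postle~\cite{KP} proved a bound of a similar shape for all graphs, with $\omega$ in place of $\chif$, but it improves the coefficient of the average degree by less than $10^{-9}$.

Theorem~\ref{thm:split} is a geometric counterpart of the partition of minor-free graphs into two graphs of bounded treewidth~\cite{DeVos}, which yields a $2$-approximation for coloring them~\cite{DHK}.
Shifted hierarchical grids are standard for fat objects~\cite{Chan,EJS,GMY}.
The parity rule is what reduces the number of parts to two.

\paragraph{Organization.}
Section~\ref{sec:prelim} states the results we cite and proves two lemmas on fractional colorings.
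Section~\ref{sec:asymptotic} finds and colors enclaves, and proves Theorem~\ref{thm:frac}.
Section~\ref{sec:absolute} proves Theorems~\ref{thm:split}, \ref{thm:main}, and~\ref{thm:homothets}.

\section{Preliminaries}\label{sec:prelim}

For a set $U$ of vertices, $E(U)$ is the set of edges with both ends in $U$, and $m(U)$ is the number of edges with at least one end in $U$.
We write $N(v)$ for the set of neighbors of $v$, and $N(U)=\bigcup_{v\in U}N(v)$.

A \emph{fractional coloring} gives a weight $y_I\ge0$ to every independent set $I$ so that $\sum_{I\ni v}y_I=1$ for every vertex $v$.
Its \emph{value} is $\sum_Iy_I$, and $\chif$ is the least possible value.
Requiring equality loses nothing, since subsets of independent sets are independent.
Passing to an induced subgraph does not increase $\chif$.

We use two facts about pseudo-disk graphs.
Theorem~\ref{thm:frac} holds for every hereditary class that satisfies them.

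\begin{lemma}[{planarity~\cite[Section~3.2.2]{CH}}]\label{lem:planar}
In a pseudo-disk graph, the union of two independent sets induces a planar graph.
\end{lemma}

The statement in~\cite{CH} assumes that no region contains another.
In a union of two independent sets, a region contained in another one is a vertex of degree $1$, so it does not affect planarity.

\begin{lemma}[{separators~\cite[Theorem~1.1]{Lee}; see also~\cite{FP}}]\label{lem:sep}
There is a constant $\sigma\ge1$ such that every pseudo-disk graph with $n$ vertices and $m$ edges has a set of at most $\sigma\sqrt m$ vertices whose removal leaves components with at most $2n/3$ vertices each.
\end{lemma}

Lee proves this for all string graphs, which include pseudo-disk graphs.
We need only the existence of the separator.

\begin{lemma}[density]\label{lem:density}
A pseudo-disk graph $G$ on $n$ vertices has at most $2\chif(G)\,n$ edges.
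\end{lemma}

\begin{proof}
Let $y$ be a fractional coloring of value $f=\chif(G)$.
Draw two independent sets $I$ and $J$, independently, from the distribution $y/f$.
Each contains a given vertex with probability $1/f$.
For an edge $uv$, the events $\{u\in I,\ v\in J\}$ and $\{v\in I,\ u\in J\}$ are disjoint, so $uv\in E(I\cup J)$ with probability at least $2/f^2$.
The graph $G[I\cup J]$ is bipartite and, by Lemma~\ref{lem:planar}, planar, so it has at most $2(|I|+|J|)$ edges.
Taking expectations gives $2|E(G)|/f^2\le4n/f$.
\end{proof}

\begin{lemma}[small color classes]\label{lem:lp}
Given a graph $H$ on $n$ vertices and an integer $s\ge1$, we can compute in $n^{O(s)}$ time a rational fractional coloring of value at most $\chif(H)+n/s$ that is supported on at most $n$ sets, each of size at most $s$.
\end{lemma}

\begin{proof}
In an optimal fractional coloring $y$, split each set $I$ into at most $1+|I|/s$ parts of size at most $s$, each of weight $y_I$.
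The value grows by at most $\sum_Iy_I|I|/s=n/s$.
So an optimal basic solution of the LP restricted to sets of size at most $s$ is as required.
\end{proof}

\begin{lemma}[Efron--Stein inequality~\cite{Steele}]\label{lem:es}
Let $W$ be a function of finitely many independent random variables, each with finitely many values, and let $W^{(j)}$ be its value when the $j$th variable is replaced by an independent copy.
Then $\Var W\le\frac12\sum_j\Exp\bigl[(W-W^{(j)})^2\bigr]$.
\end{lemma}

\section{Asymptotic Approximation via Enclaves}\label{sec:asymptotic}

In this section $F$ is a positive integer that bounds the fractional chromatic number.
Section~\ref{sec:find} finds a small set of vertices to remove, Section~\ref{sec:extend} shows how to color such a set from lists, and Section~\ref{sec:together} combines the two.

\subsection{Finding an Enclave}\label{sec:find}

Let $D=2.0005$.
A set $A$ of vertices is an \emph{enclave} if $m(A)<DF|A|$; in particular, it is not empty.
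Small enclaves exist by Lemmas~\ref{lem:sep} and~\ref{lem:density}, but they have up to $O(F)$ vertices, which is too many for exhaustive search.
We show that one of them lies in the neighborhood of a bounded number of vertices.

\begin{lemma}\label{lem:exists}
There are positive integer constants $p$ and $C$ such that every non-empty pseudo-disk graph $G$ with $\chif(G)\le F$ has a vertex of degree less than $DF$, or a set $S$ of at most $p$ vertices such that $|N(S)|\le CF$ and $N(S)$ contains an enclave.
\end{lemma}

\begin{proof}
Let $\eta=10^{-4}$, $r=\lceil(16\sigma/\eta)^2\rceil$, and $D'=2/(1-\eta)$.
Then
\[
  D-D'>\eta\qquad\text{and}\qquad D'/(1-\eta)<D .
\]
Choose $p$ with $(1-\eta/r)^p\le\eta$, and let $C=8p/\eta$.
Assume that all degrees are at least $DF$.

\emph{Small components.}
Start with $X=\emptyset$.
While some component of $G-X$ has $n'>rF$ vertices, add to $X$ a separator of that component.
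By Lemmas~\ref{lem:sep} and~\ref{lem:density}, it has at most $\sigma\sqrt{2Fn'}$ vertices.
Pay for it by charging $\sigma\sqrt{2F/n'}$ to each vertex of the component.
The successive components in which a given vertex is charged shrink by a factor of at least $3/2$, and the last one has more than $rF$ vertices.
So the total charge of a vertex is less than
\[
  \sigma\sqrt{2/r}\,\sum_{i\ge0}(2/3)^{i/2}\;<\;8\sigma/\sqrt r\;\le\;\eta/2 .
\]
Now add to $X$ all vertices of degree more than $8F/\eta$ in $G$.
By Lemma~\ref{lem:density} there are at most $\eta n/2$ of them.
Thus $|X|\le\eta n$, and every component of $G-X$ has at most $rF$ vertices.

\emph{A sparse set.}
No edge of $G$ is incident with two components of $G-X$.
Hence the sum of $m(A)$ over the vertex sets $A$ of these components is at most $2Fn\le D'F(n-|X|)$, and one of them satisfies $m(A)\le D'F|A|$.
Let $A_0$ be an inclusion-minimal non-empty subset of this component that satisfies the same inequality.
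For $v\in A_0$ we have $m(A_0\setminus\{v\})\ge D'F(|A_0|-1)$, by minimality or because both sides are $0$.
The number of neighbors of $v$ outside $A_0$ equals $m(A_0)-m(A_0\setminus\{v\})$, so it is at most $D'F$.
Therefore $v$ has at least $\eta F\ge(\eta/r)|A_0|$ neighbors in $A_0$.

\emph{Domination.}
Let $S$ consist of $p$ independent uniform samples from $A_0$.
Each vertex of $A_0$ is outside $N(S)$ with probability at most $(1-\eta/r)^p\le\eta$.
So for some choice of $S$, the set $A_1=A_0\cap N(S)$ has at least $(1-\eta)|A_0|$ vertices.
Then
\[
  m(A_1)\le m(A_0)\le D'F|A_0|\le\frac{D'}{1-\eta}\,F|A_1|<DF|A_1| ,
\]
so $A_1$ is an enclave.
Since $S$ avoids $X$, we also have $|N(S)|\le8pF/\eta=CF$.
\end{proof}

\begin{lemma}\label{lem:find}
Given a non-empty pseudo-disk graph $G$ and an integer $F\ge\chif(G)$, we can find in polynomial time a non-empty set $A$ of at most $CF$ vertices such that
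\begin{equation}\label{eq:enclave}
  |E(U)|+\sum_{v\in U}b(v)\;\le\;DF|U|\qquad\text{for every }U\subseteq A,
\end{equation}
where $b(v)$ is the number of neighbors of $v$ outside $A$.
\end{lemma}

\begin{proof}
Let $B$ range over the singletons and over the sets $N(S)$ with $|S|\le p$ and $|N(S)|\le CF$.
For each $B$, minimize $\phi(A)=m(A)-DF|A|$ over $A\subseteq B$.
This is a minimum cut problem.
Join a source to each $v\in B$ with capacity $DF$, each such $v$ to a node for each of its edges with infinite capacity, and each edge node to a sink with capacity $1$.
The cheapest cut whose source side meets $B$ in $A$ has capacity $DF|B|+\phi(A)$.

By Lemma~\ref{lem:exists}, the minimum is negative for some $B$.
Return a minimizer $A$ for this $B$.
For $U\subseteq A$, the inequality $\phi(A)\le\phi(A\setminus U)$ says that $m(A)-m(A\setminus U)\le DF|U|$.
The difference on the left counts the edges inside $U$ and the edges from $U$ to the outside of $A$, which gives~\eqref{eq:enclave}.
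\end{proof}

\subsection{Coloring an Enclave}\label{sec:extend}

The next lemma involves no geometry.
With $C$ as above, set
\[
  s=1000\,C,\qquad t=2\cdot10^8sC^2,\qquad F_0=5000\bigl((s+1)t+1\bigr).
\]

\begin{lemma}\label{lem:extend}
Given an integer $F\ge F_0$, a graph $H$, and lists $L$ that satisfy the following conditions, we can compute an $L$-coloring of $H$ in deterministic polynomial time.
\begin{enumerate}
\item[(L1)] $H$ has at most $CF$ vertices and $\chif(H)\le F$.
\item[(L2)] $|L(v)|\le2.72F$ for every vertex $v$.
\item[(L3)] $|E(U)|\le\sum_{v\in U}\bigl(|L(v)|-0.719F\bigr)$ for every set $U$ of vertices.
\end{enumerate}
\end{lemma}

Note that (L3), applied to singletons, gives $|L(v)|\ge0.719F$.
We describe the algorithm first and then justify each step.
Neighborhoods in this subsection are taken in $H$.

\paragraph{Order.}
Let $q_v=(1-0.4/F)^{|L(v)|}$.
Order the vertices so that, for every $v$, the set $N^-(v)$ of its earlier neighbors satisfies
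\begin{equation}\label{eq:order}
  \sum_{u\in N^-(v)}q_u\;\le\;0.599\,|L(v)| .
\end{equation}

\paragraph{Draws.}
By Lemma~\ref{lem:lp} and (L1), compute a fractional coloring $y$ of $H$ of value at most $1.001F$ whose sets have size at most $s$.
Make an independent draw for each color $j$ that occurs in some list.
With probability $0.4\,y_I/F$ the color is \emph{assigned} the set $I$, and we put $Z_j=\{v\in I:j\in L(v)\}$.
With the remaining probability, which is at least $0.5996$, the color is \emph{reserved}, and $Z_j=\emptyset$.
A vertex is \emph{uncovered} if it lies in no $Z_j$.
For $j\in L(v)$ we have $\Pr[v\in Z_j]=0.4/F$, so $v$ is uncovered with probability exactly $q_v$.

\paragraph{Slack.}
Let $W_v$ be the number of reserved colors in $L(v)$ minus the number of uncovered vertices in $N^-(v)$.
Call $v$ \emph{bad} if $W_v<0.0002F$.
Fix an outcome of the draws with at most $t$ bad vertices.

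\paragraph{Coloring.}
First give the bad vertices pairwise distinct colors from their lists, and call these colors \emph{spent}.
Next give every other vertex that lies in a set $Z_j$, with $j$ not spent, one such color $j$.
Finally go through the remaining vertices in order, and give each a reserved, unspent color from its list that no earlier neighbor has.

\medskip

The existence of the order rests on a numerical inequality.

\begin{lemma}\label{lem:numeric}
For all $x,x'\in[0.719,\,2.72]$,
\[
  \Bigl(1-\frac{0.719}{x}\Bigr)e^{-0.4x'}+\Bigl(1-\frac{0.719}{x'}\Bigr)e^{-0.4x}\;\le\;0.599 .
\]
\end{lemma}

\begin{proof}
We claim that $(1-0.719/x)\,e^{0.4x}\le x-0.536$ on this interval.
Put $z=x-0.719$ and $u(x)=e^{0.4x}-x-0.183$.
Since $x(x-0.536)=z(x+0.183)+0.131577$, the claim is equivalent to $z\,u(x)\le0.131577$.
The function $u$ is convex, and
\[
  u(0.719)<0.432,\qquad u(1.6)<0.114,\qquad u(1.85)<0.063,\qquad u(2.72)<0.0654 .
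\]
On $[0.719,1.6]$ we have $u(x)\le0.432-0.36z$, since this holds at both ends, so $z\,u(x)\le0.432^2/1.44=0.1296$.
On $[1.6,1.85]$ we have $z\,u(x)\le1.131\cdot0.114<0.129$.
On $[1.85,2.72]$ we have $z\,u(x)\le2.001\cdot0.0654<0.131$.
This proves the claim.

With $w=x+x'$, the claim for $x$ and for $x'$ bounds the left side of the lemma by $(w-1.072)\,e^{-0.4w}$.
This function is largest at $w=3.572$, where it equals $2.5\,e^{-1.4288}=0.59899\ldots<0.599$.
\end{proof}

\begin{lemma}[the order]\label{lem:order}
An order that satisfies~\eqref{eq:order} exists and can be found in polynomial time.
\end{lemma}

\begin{proof}
It suffices to show that every non-empty set $U$ contains a vertex $v$ with $\sum_{u\in N(v)\cap U}q_u\le0.599|L(v)|$, since we can then put $v$ last and continue with $U\setminus\{v\}$.
Suppose that $U$ contains no such vertex.
Let $x_v=|L(v)|/F\in[0.719,2.72]$ and $g_v=1-0.719/x_v\ge0$.
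Then $q_v\le e^{-0.4x_v}$, and (L3) reads $|E(U)|\le\sum_{v\in U}g_v|L(v)|$.
The set $E(U)$ is not empty, so some $g_v$ with $v\in U$ is positive.
Hence
\[
  0.599\,|E(U)|\;\le\;\sum_{v\in U}g_v\cdot0.599\,|L(v)|
  \;<\;\sum_{v\in U}g_v\sum_{u\in N(v)\cap U}q_u
  \;=\;\sum_{uv\in E(U)}(g_vq_u+g_uq_v).
\]
By Lemma~\ref{lem:numeric}, every term of the last sum is at most $0.599$, a contradiction.
\end{proof}

\begin{lemma}[few bad vertices]\label{lem:bad}
An outcome of the draws with at most $t$ bad vertices can be found in deterministic polynomial time.
\end{lemma}

\begin{proof}
By~\eqref{eq:order},
\[
  \Exp W_v\;\ge\;(0.5996-0.599)\,|L(v)|\;\ge\;0.0004F .
\]
Suppose that the draw of one color $j$ is repeated, and that $Z_j$ becomes $Z'_j$.
Then $W_v$ changes by at most
\[
  \delta_j=\mathbf 1[j\in L(v)]+|Z_j|+|Z'_j|\;\le\;3s .
\]
By (L1) and (L2), $\sum_j\Exp|Z_j|=\sum_u0.4\,|L(u)|/F\le1.088\,CF$.
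So $\sum_j\Exp\delta_j\le2.72F+2.176\,CF\le5CF$, and Lemma~\ref{lem:es} gives
\[
  \Var W_v\;\le\;\tfrac12\cdot3s\cdot5CF\;\le\;8sCF .
\]
Consequently $\Psi=\sum_v(W_v-\Exp W_v)^2$ has expectation at most $8sC^2F^2$.
A bad vertex contributes at least $(0.0002F)^2$ to $\Psi$.
So an outcome with $\Psi\le\Exp\Psi$ has at most $8sC^2/0.0002^2=t$ bad vertices.

We find such an outcome by the method of conditional expectations, fixing one color at a time.
Each color has at most $|V(H)|+1$ outcomes.
Each $W_v$ is a signed sum of indicators of events of the form ``$j$ is reserved'' or ``$u$ is uncovered''.
These events, and the intersection of any two of them, are conjunctions of conditions on individual colors.
Their conditional probabilities are therefore products of explicit rational numbers, and the conditional expectations of $\Psi$ can be computed exactly in polynomial time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
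By Lemmas~\ref{lem:order} and~\ref{lem:bad}, it remains to check the coloring step.
Every list has more than $t$ colors, so the bad vertices can be given distinct colors.

A vertex that is left for the final pass is uncovered or lies in $Z_j$ for a spent color $j$.
There are at most $st$ vertices of the second kind.
When $v$ is reached in this pass, the reserved colors that it cannot use are the spent ones and those of its earlier neighbors in the same pass.
Since $v$ is not bad, the number of reserved colors still available in $L(v)$ is at least
\[
  W_v-t-st\;\ge\;0.0002F_0-(s+1)t\;=\;1 .
\]
So every vertex receives a color from its list.
A spent color is used once, an unspent assigned color is used within an independent set, and the other colors are placed greedily.
Hence the coloring is proper.
\end{proof}

\subsection{Coloring the Whole Graph}\label{sec:together}

\begin{lemma}\label{lem:general}
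Given a pseudo-disk graph $G$, an integer $F\ge\max\{F_0,\chif(G)\}$, and lists $L$ of size $h=\lfloor2.72F\rfloor$, we can compute an $L$-coloring of $G$ in deterministic polynomial time.
\end{lemma}

\begin{proof}
If $G$ is not empty, find a set $A$ by Lemma~\ref{lem:find} and color $G-A$ recursively.
For $v\in A$, delete from $L(v)$ the colors of the $b(v)$ neighbors of $v$ outside $A$.
By~\eqref{eq:enclave} we have $b(v)\le DF\le h$, so we can keep a sublist $L'(v)$ of exactly $h-b(v)$ colors.
The graph $H=G[A]$ with the lists $L'$ satisfies (L1) and (L2).
Since $F\ge2000$, we have $h-DF\ge0.7195F-1\ge0.719F$.
So~\eqref{eq:enclave} gives, for every $U\subseteq A$,
\[
  |E(U)|\;\le\;\sum_{v\in U}\bigl(DF-b(v)\bigr)\;\le\;\sum_{v\in U}\bigl(|L'(v)|-0.719F\bigr),
\]
which is (L3).
Lemma~\ref{lem:extend} now extends the coloring to $A$.
The recursion has depth at most $n$.
\end{proof}

The algorithm does not need to know $\chif$.
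By \emph{trying} a value $F$ we mean running it, abandoning the run if a step cannot be carried out or the time bound is exceeded, and checking the output.

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Let $K=3F_0$.
Try $F=F_0,F_0+1,\dots$ until a run succeeds.
For ordinary coloring, give every vertex the list $\{1,\dots,\lfloor2.72F\rfloor\}$.
For list coloring, truncate the given lists to this size.
By Lemma~\ref{lem:general}, we succeed at the latest for $F=\max\{F_0,\lceil\chif(G)\rceil\}$, and this value satisfies $2.72F\le2.72\,\chif(G)+K$.
\end{proof}

\section{A 2.72-Approximation Algorithm}\label{sec:absolute}

Lemma~\ref{lem:general} with $F=\chi$ proves Theorem~\ref{thm:main} when $\chi\ge F_0$.
For smaller $\chi$ we use Theorem~\ref{thm:split}, which we now prove.
We call the $n$ fat convex sets \emph{objects}, identify them with the vertices, and write $d(v)$ for the $L_\infty$-diameter of $v$.
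All squares are axis-parallel.

\begin{lemma}[packing]\label{lem:packing}
For every $\lambda>0$, at most $33^2\omega$ objects with $d(v)\ge\lambda$ meet a given closed square of side at most $6\lambda$.
\end{lemma}

\begin{proof}
Shrink such an object toward one of its points in the square until its diameter is $\lambda$.
By convexity the copy lies in the object.
It also lies in the concentric square of side $8\lambda$, and it contains a square of side $\lambda/4$.
So the object contains one of the at most $33^2$ points of $(\lambda/4)\Z^2$ in the square of side $8\lambda$.
Each point lies in at most $\omega$ objects.
\end{proof}

\paragraph{The grid.}
For $j\ge0$, the \emph{lines of level $j$} are the lines $x=a3^{-j}$ and $y=a3^{-j}$ with $a\in\Z$.
A line of level $j$ is also a line of every higher level.
Its \emph{parity} is the parity of $a$, which does not depend on the level because $3$ is odd.
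We first move the objects so that none meets a line that is much coarser than itself.

\begin{lemma}[shifting]\label{lem:shift}
After scaling and translating the family, we may assume that all objects lie in $(0,1)^2$ and that every object $v$ that meets a line of level $j$ has $d(v)>3^{-j}/(4n)$.
For rational disks and polygons, this can be done in deterministic polynomial time.
\end{lemma}

\begin{proof}
Place the family in $(0,1/3)^2$ and translate it by $(\tau,\tau)$, with $\tau$ uniform in $(0,1/3)$.
No object meets a line of level $0$.
For each object $v$, let $j_v$ be the largest $j\ge1$ with $d(v)\le3^{-j}/(4n)$, if there is one.
It is enough that $v$ meets no line of level $j_v$.
In each of the two directions, this fails with probability at most $d(v)\,3^{j_v}\le1/(4n)$.
The expected number of failures is thus at most $1/2$, and a suitable $\tau$ exists.

For rational input, each failure occurs on a periodic union of intervals.
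All their endpoints are multiples of $1/M$, for an integer $M$ that is divisible by $3$ and has polynomially many bits.
So the mean number of failures over an interval of values of $\tau$ can be computed exactly.
Repeatedly split the current interval at the multiple of $1/M$ nearest to its middle, and keep a part on which the mean is at most $1/2$.
We end with an interval of length $1/M$.
The number of failures is constant on its interior, and hence $0$.
\end{proof}

\paragraph{The partition.}
Every object has non-empty interior, so it meets some line of the grid.
For each object $v$, let $\ell(v)$ be a line of the least possible level that meets $v$, with ties broken arbitrarily.
For $i\in\{0,1\}$, let $V_i$ consist of the objects $v$ for which $\ell(v)$ has parity $i$.
The point of this rule is that a small object of $V_i$ can meet a line of the other parity only near a crossing of two lines.

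\begin{proof}[Proof of Theorem~\ref{thm:split}]
Fix $i$, and call the lines of parity $1-i$ \emph{walls}.
A \emph{cell of level $j$} is a component of the complement of the walls of level $j$.
It is an open square of side $2\cdot3^{-j}$ with corners in $3^{-j}\Z^2$.
Any two cells are nested or disjoint, and one cell of level $0$, the \emph{root}, contains all the objects.

\emph{The decomposition.}
For $v\in V_i$, let $Q_v$ be the smallest cell that contains $v$.
The nodes of our tree are the root and the cells $Q_v$, and the parent of a node is the smallest node that strictly contains it.
The bag of a node $Q$ is
\[
  B(Q)=\{v\in V_i:\ Q\subseteq Q_v\text{ and }v\cap Q\ne\emptyset\}.
\]
The nodes whose bags contain $v$ are $Q_v$ and those of its descendants that meet $v$, and they form a subtree.
If $u,v\in V_i$ intersect, then $Q_u$ and $Q_v$ are nested, say $Q_v\subseteq Q_u$, and both objects belong to $B(Q_v)$.
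So this is a tree decomposition of $G[V_i]$ with at most $n+1$ nodes.

\emph{The size of a bag.}
Let $Q$ have level $j$ and put $\lambda=3^{-j-1}$, so that $Q$ has side $6\lambda$.
By Lemma~\ref{lem:packing}, at most $33^2\omega$ objects of $B(Q)$ have $d(v)\ge\lambda$.
Let $v\in B(Q)$ have $d(v)<\lambda$.
The object $v$ is connected and lies in no cell of level $j+1$, so it meets a wall $\ell$ of level $j+1$.
By its choice, $\ell(v)$ is also a line of level $j+1$, and it differs from $\ell$ because it has parity $i$.
The two lines are not parallel, since $v$ meets both and $d(v)<\lambda$.
They therefore cross at a point $z\in\lambda\Z^2$, and every point of $v$ is within $L_\infty$ distance $d(v)$ of $z$.
In particular $z$ is at distance less than $\lambda$ from $Q$, so it is one of the $49$ points of $\lambda\Z^2$ in the closure of $Q$.

By Lemma~\ref{lem:shift}, $d(v)>\lambda/(4n)$.
Hence $\lambda'\le d(v)<2\lambda'$ for one of the $\lceil\log_2(4n)\rceil$ values $\lambda'=\lambda/2,\lambda/4,\dots$.
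The objects with the same $z$ and the same $\lambda'$ lie in the square of side $4\lambda'$ centered at $z$, and Lemma~\ref{lem:packing} bounds their number by $33^2\omega$.
Altogether,
\[
  |B(Q)|\;\le\;33^2\omega\,\bigl(1+49\lceil\log_2(4n)\rceil\bigr)\;=\;O(\omega\log n).
\]

For rational disks and polygons, the levels of $\ell(v)$ and $Q_v$ are $O(1+\log(1/d(v)))$, which is polynomial in the input size.
So the whole construction takes polynomial time.
\end{proof}

\begin{lemma}[bounded chromatic number]\label{lem:small}
For every fixed $k$, given disks or fat convex polygons whose intersection graph $G$ has $\chi(G)\le k$, we can color $G$ with at most $2k$ colors in polynomial time.
\end{lemma}

\begin{proof}
Since $\omega\le k$, Theorem~\ref{thm:split} gives tree decompositions of $G[V_0]$ and $G[V_1]$ with bags of size $O(k\log n)$.
A bag has at most $k^{O(k\log n)}=n^{O(k\log k)}$ colorings with $k$ colors.
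The usual dynamic program over a tree decomposition~\cite{AP} thus finds a $k$-coloring of each part in polynomial time.
Use disjoint sets of colors for the two parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Try $F=1,2,\dots$ until a run succeeds.
For $F<F_0$ use Lemma~\ref{lem:small} with $k=F$.
For $F\ge F_0$ use Lemma~\ref{lem:general}, with all lists equal to $\{1,\dots,\lfloor2.72F\rfloor\}$.
Each run takes polynomial time, and a successful one uses at most $2.72F$ colors.
The run with $F=\chi(G)$ succeeds, because $\chif(G)\le\chi(G)$.
\end{proof}

\subsection{Homothets of a Convex Polygon}

The proof of Theorem~\ref{thm:main} uses only that $G$ is a pseudo-disk graph and that we are given a representation by disks or by fat convex polygons.
The pseudo-disk representation is never used by the algorithm, and it need not be the given one.

\begin{proof}[Proof of Theorem~\ref{thm:homothets}]
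Let $M$ be the polygon.
Replace it by a smooth, strictly convex body that contains $M$ and is so close to it that disjoint homothets remain disjoint.
The boundaries of two distinct homothets of such a body have at most two common points (see~\cite{APS}).
A small generic enlargement of each homothet makes them all distinct and removes tangencies.
The graph has not changed, so $G$ is a pseudo-disk graph.

To make the original polygons fat, take a triangle of maximum area in $M$, which may be chosen among the vertices of $M$.
Apply to the whole family the affine map that sends its vertices to $(0,0)$, $(1,0)$, and $(0,1)$.
This map is rational and preserves both the graph and the homothety relation.
Afterwards $M$ contains $[0,1/2]^2$, and by the maximality of the triangle, $M\subseteq[-1,1]^2$.
So $M$ and all its homothets are fat, and the proof of Theorem~\ref{thm:main} applies.
\end{proof}

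\begin{thebibliography}{99}

\bibitem{APS} P.~K. Agarwal, J.~Pach, and M.~Sharir. State of the union (of geometric objects). In \emph{Surveys on Discrete and Computational Geometry}, Contemp. Math. 453, AMS, 2008.

\bibitem{Alon} N.~Alon. Choice numbers of graphs: a probabilistic approach. \emph{Combin. Probab. Comput.} 1, 1992.

\bibitem{AP} S.~Arnborg and A.~Proskurowski. Linear time algorithms for NP-hard problems restricted to partial $k$-trees. \emph{Discrete Appl. Math.} 23, 1989.

\bibitem{BCS} N.~Bansal, A.~Caprara, and M.~Sviridenko. A new approximation method for set covering problems, with applications to multidimensional bin packing. \emph{SIAM J. Comput.} 39, 2009.

\bibitem{CS} M.~Caoduro and A.~Seb\H{o}. Packing, hitting, and colouring squares. arXiv:2206.02185.

\bibitem{Chan} T.~M. Chan. Polynomial-time approximation schemes for packing and piercing fat objects. \emph{J. Algorithms} 46, 2003.

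\bibitem{CH} T.~M. Chan and S.~Har-Peled. Approximation algorithms for maximum independent set of pseudo-disks. \emph{Discrete Comput. Geom.} 48, 2012. arXiv:1103.1431.

\bibitem{CCJ} B.~N. Clark, C.~J. Colbourn, and D.~S. Johnson. Unit disk graphs. \emph{Discrete Math.} 86, 1990.

\bibitem{DHK} E.~D. Demaine, M.~Hajiaghayi, and K.~Kawarabayashi. Algorithmic graph minor theory: decomposition, approximation, and coloring. In \emph{Proc. FOCS}, 2005.

\bibitem{DeVos} M.~DeVos, G.~Ding, B.~Oporowski, D.~P. Sanders, B.~Reed, P.~Seymour, and D.~Vertigan. Excluding any graph as a minor allows a low tree-width 2-coloring. \emph{J. Combin. Theory Ser. B} 91, 2004.

\bibitem{DN} Z.~Dvo\v{r}\'ak and S.~Norin. Islands in minor-closed classes. I. Bounded treewidth and separators. arXiv:1710.02727.

\bibitem{EF} T.~Erlebach and J.~Fiala. Independence and coloring problems on intersection graphs of disks. In \emph{Efficient Approximation and Online Algorithms}, LNCS 3484, pages 135--155, 2006.

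\bibitem{EJS} T.~Erlebach, K.~Jansen, and E.~Seidel. Polynomial-time approximation schemes for geometric intersection graphs. \emph{SIAM J. Comput.} 34, 2005.

\bibitem{EO} L.~Esperet and P.~Ochem. Islands in graphs on surfaces. \emph{SIAM J. Discrete Math.} 30, 2016.

\bibitem{FD} G.~D. da Fonseca and K.~Dutta. A 2.05-approximation for unit disk graph coloring. arXiv:2611.31008, 2026.

\bibitem{FP} J.~Fox and J.~Pach. Separator theorems and Tur\'an-type results for planar intersection graphs. \emph{Adv. Math.} 219, 2008.

\bibitem{GMY} E.~Galby, A.~Munaro, and S.~Yang. Polynomial-time approximation schemes for independent packing problems on fractionally tree-independence-number-fragile graphs. arXiv:2303.07444.

\bibitem{KP} T.~Kelly and L.~Postle. On the density of critical graphs with no large cliques. arXiv:1911.02661.

\bibitem{KKN} S.-J. Kim, A.~Kostochka, and K.~Nakprasit. On the chromatic number of intersection graphs of convex sets in the plane. \emph{Electron. J. Combin.} 11, R52, 2004.

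\bibitem{Lee} J.~R. Lee. Separators in region intersection graphs. In \emph{Proc. ITCS}, 2017. arXiv:1608.01612.

\bibitem{MPW} E.~Malesi\'nska, S.~Piskorz, and G.~Wei{\ss}enfels. On the chromatic number of disk graphs. \emph{Networks} 32, 1998.

\bibitem{MBHRR} M.~V. Marathe, H.~Breu, H.~B. Hunt III, S.~S. Ravi, and D.~J. Rosenkrantz. Simple heuristics for unit disk graphs. \emph{Networks} 25, 1995.

\bibitem{Steele} J.~M. Steele. An Efron--Stein inequality for nonsymmetric statistics. \emph{Ann. Statist.} 14, 1986.

\end{thebibliography}

\end{document}
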